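\documentclass{compositio}
\usepackage{amsmath,amsfonts,amssymb,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Albanese cokernel over number fields]
{The local-global problem for the Albanese cokernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all families of subgroups that occur as the images of the Albanese map on zero-cycles of a pointed smooth projective variety over a number field and over its completions. Apart from the known finiteness conditions there is no constraint, whatever the Albanese variety and already for surfaces. In particular, Kai's question on the local-global principle for the Albanese cokernel has a negative answer, and every finite abelian group occurs as its defect. In dimension at least three, the examples can be chosen so that their geometric Picard group differs from that of the Albanese variety by a lattice with trivial Galois action. We also deduce a duality for the global Albanese cokernel from the conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito.
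\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $F$; varieties are geometrically integral throughout. We write $I(X)$ for the image of the Albanese map
\[
\alb_X:\CH_0(X)^0\to \Alb_X(F)
\]
on classes of zero-cycles of degree $0$. The quotient $\Alb_X(F)/I(X)$ is the \emph{Albanese cokernel}.

For a curve over a $p$-adic field, Lichtenbaum \cite{lich} computed this group by duality. Kai \cite{kai} proposed that in every dimension it is dual to
\begin{equation}\label{ns}
\mathrm{coker}\bigl(\Pic(\overline X)^{G_F}\to \NS(\overline X)^{G_F}\bigr),
\end{equation}
and proved this when $X$ has a smooth projective model with smooth Picard scheme. Krishna and Majumder \cite{km} have extended his theorem to positive characteristic, and Choi \cite{choi} relates the formula to sections of fundamental groups. Colliot-Th\'el\`ene \cite{ct25} gave examples of non-surjectivity over $p$-adic fields and over $\mathbb R$.

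Now let $X$ be defined over a number field $K$, and put $X_v=X\otimes_KK_v$. Kai showed that $I(X_v)=\Alb_X(K_v)$ for almost all places $v$. Hence
\begin{equation}\label{lg}
\Alb_X(K)/I(X)\longrightarrow \prod_v \Alb_X(K_v)/I(X_v)
\end{equation}
is a map of finite groups. It is injective for curves, and Kai asked whether this persists in higher dimension \cite[\S1]{kai}.

\vspace{10pt}
We answer this question by finding all the possibilities. Let $A$ be an abelian variety over $K$. By a \emph{datum} for $A$ we mean a family $(H,(H_v)_v)$ in which
\begin{itemize}
\item each $H_v$ is an open subgroup of $A(K_v)$, equal to $A(K_v)$ for almost all $v$;
\item $H$ is a subgroup of finite index of $A(K)$ contained in every $H_v$.
\end{itemize}
By \cite[Proposition 2.2 and Theorem 1.2]{kai}, the family $(I(X),(I(X_v))_v)$ is a datum for $\Alb_X$. Our main result is the converse.

\begin{theorem}[(\textit{see} Theorem \ref{main})]\label{intro1}
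Let $A$ be an abelian variety over a number field $K$, let $(H,(H_v)_v)$ be a datum for $A$, and let $d\ge 2$. There is a smooth projective variety $X$ over $K$ of dimension $d$, with a rational point and with $\Alb_X=A$, such that
\[
I(X)=H\qquad\text{and}\qquad I(X_v)=H_v\ \text{ for every place }v.
\]
If $d\ge3$, one can arrange in addition that $\Pic(\overline X)\cong\Pic(\overline A)\oplus\Z^r$ as Galois modules, with trivial action on $\Z^r$.
\end{theorem}

Taking for $A$ a power of an elliptic curve of positive rank, and $H_v=A(K_v)$ for all $v$, we obtain:

\begin{corollary}
Let $K$ be a number field and $M$ a finite abelian group. There is a smooth projective surface over $K$ whose Albanese map is surjective over every completion of $K$, and has cokernel isomorphic to $M$ over $K$.
\end{corollary}

The last assertion of Theorem \ref{intro1} shows that the defect of injectivity of \eqref{lg} is not accounted for by the Galois cohomology of the Picard group. The groups \eqref{ns} and $H^1(F,\Pic(\overline X))$ of our examples agree with those of $A$ over every extension $F$ of $K$, whereas the Albanese map of $A$ is surjective. The obstructions come from transcendental Brauer classes.

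Here is the idea of the proof. We construct simply connected threefolds of Picard number one carrying a Brauer class which vanishes on all local zero-cycles outside a given finite set of places, and which takes every value that this condition and reciprocity allow. By passing to a Severi--Brauer scheme, we force a Brauer class on $A$ to become the sum of two such classes, with disjoint sets of places. Its reciprocity law then splits into two separate laws. This imposes a global condition and no local one. Arithmetic duality for $A$ shows that conditions of this kind cut out every datum.

Severi--Brauer fibrations are also the source of examples in \cite{ct25}. Our threefolds are integral versions of the Godeaux--Serre approximations to $B\mathrm{PGL}_m$; see \cite{totaro,aw} for such approximations over a field. The reduction to small dimension adapts \cite[Proposition 2.5]{kai} to all places at once.

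\vspace{10pt}
Our second result says that the Brauer group should explain the cokernel of every variety. Unlike Theorem \ref{intro1}, it is conditional.

\begin{theorem}[(\textit{see} Theorem \ref{dual})]
Let $X$ be a smooth projective variety over $K$ with a rational point, and assume that it satisfies the conjecture $(E)$ of Colliot-Th\'el\`ene, Sansuc, Kato and Saito. Then every character of its Albanese cokernel is given by a class in $\Br(X)$ whose evaluation on each group $\CH_0(X_v)^0$ factors through the Albanese map.
\end{theorem}

We do not prove $(E)$, and we prove nothing about the kernel of the Albanese map.

\section{Preliminaries}

From now on $K$ is a number field. If $X$ is proper over a field $F$, we write $\alpha(z)\in\Br(F)$ for the value of $\alpha\in\Br(X)$ on a zero-cycle $z$. It depends only on the class of $z$ in $\CH_0(X)$.

\subsection{Hypersurface sections}

\begin{proposition}\label{cut}
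Let $X$ be a smooth projective variety over $K$ with a rational point $x_0$, and let $2\le d<\dim X$. There is a smooth complete intersection $X'\subset X$ of very ample divisors, of dimension $d$ and containing $x_0$, such that $\Alb_{X'}=\Alb_X$, $I(X')=I(X)$, and $I(X'_v)=I(X_v)$ for all $v$. If $d\ge3$, then $\Pic(\overline X)\to\Pic(\overline{X'})$ is bijective.
\end{proposition}

\begin{proof}
Put $A=\Alb_X$, and let $f:X\to A$ be the Albanese morphism with $f(x_0)=0$. Choose a smooth complete intersection curve $C\subset X$ through $x_0$. By the Lefschetz theorem, $H_1(C(\C),\Z)\to H_1(X(\C),\Z)$ is surjective. So $J_C\to A$ is surjective and its kernel is an abelian variety. The image $N_v$ of $J_C(K_v)$ in $A(K_v)$ is therefore open, hence of finite index. By spreading out, Lang's theorem and Hensel's lemma, $N_v=A(K_v)$ for all $v$ outside a finite set $S$. Since $C$ has a rational point, every element of $N_v$ comes from a zero-cycle on $C_v$.

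Let $v\in S$. Modulo $N_v$, the group $I(X_v)$ is generated by finitely many elements $\mathrm{Tr}_{L/K_v}f(x)$, with $L/K_v$ finite and $x\in X(L)$. The class of such an element modulo $N_v$ is a locally constant function of $x$. As $X$ is smooth, the points of $X(L)$ that are algebraic over $K$ are dense. So we may assume that each $x$ lies over a closed point of $X$. By the Mordell--Weil theorem, $I(X)$ is also generated by cycles supported on finitely many closed points.

Let $Z\subset X$ be the reduced union of $C$ and all these closed points. It is smooth of dimension at most one. By the Bertini theorem of Kleiman and Altman \cite[Theorem (7)]{ka}, such a subscheme of a smooth projective variety of dimension at least $3$ lies on a smooth hypersurface section. Repeating this gives $X'\supset Z$ of dimension $d$. The statements about $\Alb$ and $\Pic$ are Lefschetz theorems. The statements about the images hold because $X'$ contains $Z$.
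\end{proof}

\subsection{Brauer classes on abelian varieties}\label{tate}

Let $A$ be an abelian variety over $K$, with dual $A^\vee$. The Tate pairing
\[
\langle\ ,\ \rangle:A(K_v)\times H^1(K_v,A^\vee)\to\Q/\Z
\]
identifies $H^1(K_v,A^\vee)$ with the group of continuous characters of finite order of $A(K_v)$. This holds at archimedean places too \cite[I, \S3]{milne}.

Let $\beta\in H^1(K,A^\vee)$ be killed by $n$. Its localizations $\beta_v$ vanish for almost all $v$. Choose a lift $\tilde\beta\in H^1(K,A^\vee[n])$, and let $\delta\in H^1(A,A[n])$ be the class of the covering $n:A\to A$. The Weil pairing gives $\delta\cup\tilde\beta\in H^2(A,\mu_n)$. We denote its image in the Brauer group by
\[
b_\beta\in\Br(A)[n].
\]
Evaluation of $\delta$ at points is the Kummer map, which carries traces to corestrictions. So for a zero-cycle $z$ on $A_v$ with sum $a\in A(K_v)$, the projection formula gives
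\begin{equation}\label{eval}
\inv_v\, b_\beta(z)=\langle a,\beta_v\rangle ,
\end{equation}
where we fix the sign of the Tate pairing accordingly. The same construction applies to a class in $H^1(K_v,A^\vee)$.

The next lemma is known; part (ii) is Serre's congruence subgroup theorem \cite{serre}. We include a short proof.

\begin{lemma}\label{chars}
\begin{enumerate}[(i)]
\item For each finite set of places $S$, the map $H^1(K,A^\vee)\to\bigoplus_{v\in S}H^1(K_v,A^\vee)$ is surjective.
\item Every homomorphism $A(K)\to\Q/\Z$ has the form $a\mapsto\sum_{v\in\Sigma}\langle a,\psi_v\rangle$, where $\Sigma$ is a finite set of finite places and $\psi_v\in H^1(K_v,A^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat one prime $\ell$ at a time. Put
\[
W_r=\ker\Bigl(H^1(K,A[\ell^r])\to\prod_{v\notin S}H^1(K_v,A[\ell^r])\Bigr).
\]
By Chebotarev's theorem, $W_r$ is contained in the finite group $H^1(\mathrm{Gal}(K(A[\ell^r])/K),A[\ell^r])$. By Bogomolov's theorem \cite{bog}, some element of $G_K$ acts on $T_\ell A$ by a scalar $c\ne1$. That element is central in each of these Galois groups, so $c-1$ kills $W_r$ for all $r$.

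Thus $\varprojlim W_r$ lies in the torsion subgroup of $\varprojlim H^1(K,A[\ell^r])$. By the Kummer sequence this torsion subgroup is $A(K)[\ell^\infty]$, and it injects into $\varprojlim H^1(K_v,A[\ell^r])$ for every finite $v$. Hence
\[
\varprojlim W_r=0 .
\]

(i) Lift a given $\ell$-primary family to $x\in\bigoplus_{v\in S}H^1(K_v,A^\vee[\ell^r])$. As the groups $W_r$ are finite, the map $W_{r'}\to W_r$ is zero for $r'$ large. So the image of $x$ in $\bigoplus_{v\in S}H^1(K_v,A^\vee[\ell^{r'}])$ is orthogonal to $W_{r'}$. By Poitou--Tate duality, it comes from $H^1(K,A^\vee[\ell^{r'}])$.

(ii) Take for $S$ the set of archimedean places. The vanishing above shows that
\[
A(K)\otimes\Z_\ell\to\prod_{v\nmid\infty}\varprojlim_r A(K_v)/\ell^r
\]
is an injection of compact groups. So continuous characters of the source extend to the target. A continuous character of the target involves only finitely many factors.
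\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $(H,(H_v)_v)$ be a datum for $A$, and let $d\ge2$. There is a smooth projective variety $X$ over $K$ of dimension $d$, with $X(K)\ne\emptyset$ and $\Alb_X=A$, such that $I(X)=H$ and $I(X_v)=H_v$ for all $v$. If $d\ge3$, it can be chosen so that
\begin{equation}\label{pic}
\Pic(\overline X)\cong\Pic(\overline A)\oplus\Z^r
\end{equation}
for some $r$, where $G_K$ acts trivially on $\Z^r$.
\end{theorem}

We construct the auxiliary threefolds in \S\ref{sec_three}. In \S\ref{sec_sb} we use them to realize certain special data, and in \S\ref{sec_end} we show that every datum is of this kind.

\subsection{Brauer classes supported at given places}\label{sec_three}

For a set $\Sigma$ of places, let $\Br_\Sigma(K)\subset\Br(K)$ be the group of classes whose invariants vanish outside $\Sigma$.

\begin{proposition}\label{three}
Let $\Sigma$ be a non-empty finite set of finite places of $K$, and let $n\ge1$. There are a smooth projective threefold $Y$ over $K$ and a class $\alpha\in\Br(Y)[n]$ with the following properties.
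\begin{enumerate}[(i)]
\item $\overline Y$ is simply connected, $\Pic(\overline Y)\cong\Z$, and $\alpha$ has order exactly $n$ in $\Br(\overline Y)$.
\item If $v\notin\Sigma$, then $\alpha(z)=0$ for every zero-cycle $z$ on $Y_v$.
\item Every element of $\Br_\Sigma(K)[n]$ equals $\alpha(y)$ for some $y\in Y(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the ring of $\Sigma$-integers of $K$. Put $m=2n$, $N=2m^2+3$ and $G=\mathrm{PGL}_{m,R}$.

\emph{Step 1: the ambient scheme.}
Let $P$ be the projective space over $R$ of $N$-tuples of $m\times m$ matrices up to a common scalar. The group $G$ acts on it by conjugation. By Seshadri's theorem \cite{ses}, the quotient $Q=P^{ss}/\!/G$ is projective over $R$, and $P^{ss}\to Q$ is surjective. Fix a projective embedding of $Q$.

Let $P^\circ\subset P$ be the open set of tuples that span the space of all $m\times m$ matrices. It is covered by the non-vanishing loci of the minors of size $m^2$, and these minors are $G$-invariant. Each such locus is the product of $\mathrm{PGL}_{m^2}$ and an affine space, with $G$ acting by translations on the first factor. The quotient $G\backslash\mathrm{PGL}_{m^2}$ is smooth, and it is affine because $G$ is reductive. Hence $P^\circ$ is the inverse image of an open subscheme $U\subset Q$ that is smooth over $R$, and $P^\circ\to U$ is a $G$-torsor. Let $\alpha_0\in\Br(U)[m]$ be the class of the associated Azumaya algebra.

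We have $\dim U_K=Nm^2-m^2$. Put $c=\dim U_K-3$ and $D=Q\smallsetminus U$. The scheme $P$ has Krull dimension $Nm^2$, and $P\smallsetminus P^\circ$ has codimension $N-m^2+1=m^2+4$. So the Krull dimension of $D$ satisfies
\begin{equation}\label{dimD}
\dim D\le Nm^2-m^2-4=c-1 .
\end{equation}

\emph{Step 2: integral points.}
Let $\gamma\in\Br_\Sigma(K)[n]$. Choose a half of each invariant of $\gamma$ at the places of $\Sigma$. The sum of these halves is $0$ or $1/2$, and after changing one of them it is $0$. Hence $\gamma=2\gamma_0$ with $\gamma_0\in\Br_\Sigma(K)[m]$.

Period equals index over $K$, so $\gamma_0$ is the class of a central simple algebra of degree $m$. A maximal $R$-order in it is an Azumaya algebra over $R$. As an $R$-module this order is generated by $m^2+1\le N$ elements. A choice of $N$ generators defines a point $y_\gamma\in U(R)$ with $\alpha_0(y_\gamma)=\gamma_0$.

Let $Z\subset Q$ be the union of the finitely many sections $y_\gamma$. It is closed and disjoint from $D$.

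\emph{Step 3: the threefold.}
By homogeneous prime avoidance, we can choose forms $f_1,\dots,f_c$ over $R$ vanishing on $Z$, such that $f_i$ vanishes at no generic point of $D\cap V(f_1,\dots,f_{i-1})$. By \eqref{dimD}, they have no common zero on $D$. After replacing them by powers, they all have the same large degree $e$.

These properties persist if we add to each $f_i$ a form $g_i$ of degree $e$ over $R$ vanishing on $Z\cup D$. For $e$ large, such forms have no common zero on $U_K\smallsetminus Z$, and their differentials span the cotangent space at each point of $Z_K$. By Bertini's theorem, a general choice of the $g_i$ cuts out a smooth subscheme of dimension $3$ in $U_K$. Since $R$ is infinite, a general choice can be made over $R$.

We obtain a closed subscheme $\mathcal Y\subset Q$ with $Z\subset\mathcal Y\subset U$, whose generic fibre $Y$ is smooth of dimension $3$. Put $\alpha=2\alpha_0|_Y$.

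Property (iii) holds because $\alpha(y_\gamma)=\gamma$. For (ii), let $v\notin\Sigma$, let $L/K_v$ be finite, and let $y\in Y(L)$. If $v$ is finite, then $y$ extends to a point of $\mathcal Y(\mathcal O_L)$, because $\mathcal Y$ is projective over $R$. So $\alpha(y)$ comes from $\Br(\mathcal O_L)=0$. If $v$ is archimedean, then $\alpha(y)\in2\Br(L)=0$.

\emph{Step 4: topology.}
Fix an embedding $\overline K\subset\C$. The space $U(\C)$ is the quotient of the cone over $P^\circ(\C)$ by a free action of $\mathrm{PGL}_m(\C)\times\C^*$. This cone is the complement, in a vector space, of a subvariety of codimension $m^2+4$. So in low degrees $U(\C)$ has the homotopy type of $B\mathrm{PGL}_m(\C)\times B\C^*$. It is therefore simply connected, $H^2(U(\C),\Z)=\Z$, and $H^3(U(\C),\Z)=\Z/m$ is generated by the topological class of $\alpha_0$.

Let $Y'$ be the intersection of $U_\C$ with $c$ general hypersurfaces of degree $e$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II, \S1.2]{gm}, the pair $(U(\C),Y'(\C))$ is $3$-connected. The tuples of forms that cut out on $Q_\C$ a smooth threefold contained in $U_\C$ form a Zariski open subset of a vector space, hence a connected one. By Ehresmann's theorem, $Y(\C)$ is isotopic to $Y'(\C)$ in $U(\C)$. So $(U(\C),Y(\C))$ is $3$-connected as well.

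It follows that $Y(\C)$ is connected and simply connected, that $H^2(Y(\C),\Z)=\Z$, and that $H^3(U(\C),\Z)\to H^3(Y(\C),\Z)$ is injective. The first two facts give $\Pic(\overline Y)\cong\Z$. The third shows that $\alpha_0$ has order $m$ in $\Br(\overline Y)$, so $\alpha$ has order $n$. This proves (i).
\end{proof}

\subsection{Splitting the reciprocity law}\label{sec_sb}

By a \emph{triple} we mean $\tau=(\beta,\Sigma_1,\Sigma_2)$, where $\beta\in H^1(K,A^\vee)$ and $\Sigma_1,\Sigma_2$ are disjoint finite sets of finite places, each with at least two elements. We attach to it the subgroups
\begin{align*}
H_v(\tau)&=\begin{cases}
A(K_v)&\text{if } v\in\Sigma_1\cup\Sigma_2,\\
\{a\in A(K_v):\langle a,\beta_v\rangle=0\}&\text{otherwise},
\end{cases}\\
H(\tau)&=\Bigl\{a\in A(K):\ a\in H_v(\tau)\text{ for all }v,\ \ \sum_{v\in\Sigma_1}\langle a,\beta_v\rangle=0\Bigr\}.
\end{align*}

\begin{proposition}\label{realize}
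Let $\tau_1,\dots,\tau_s$ be triples. There is a smooth projective variety $X$ over $K$, with a rational point and with $\Alb_X=A$, which satisfies \eqref{pic} and
\[
I(X)=\bigcap_j H(\tau_j),\qquad I(X_v)=\bigcap_j H_v(\tau_j)\ \text{ for all }v.
\]
\end{proposition}

\begin{proof}
Write $\tau_j=(\beta_j,\Sigma_{j1},\Sigma_{j2})$. Choose $n_j\ge2$ killing $\beta_j$, and let $b_j=b_{\beta_j}\in\Br(A)[n_j]$ be as in \S\ref{tate}. For $i=1,2$, let $(Y_{ji},\alpha_{ji})$ be given by Proposition \ref{three} for $\Sigma_{ji}$ and $n_j$. Omitting pull-backs from the notation, put
\[
B=A\times\prod_j(Y_{j1}\times Y_{j2}),\qquad
\gamma_j=b_j-\alpha_{j1}-\alpha_{j2}\in\Br(B)[n_j].
\]
By the theorem of Gabber and de Jong \cite{dejong}, each $\gamma_j$ is the class of a Severi--Brauer scheme over $B$. Let $X\to B$ be the fibre product of these $s$ schemes. Then $X$ is smooth and projective, and for every field $F\supset K$:
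\begin{enumerate}[(a)]
\item a point of $B(F)$ lifts to $X(F)$ if and only if all the $\gamma_j$ vanish at it;
\item $b_j(z)=\alpha_{j1}(z)+\alpha_{j2}(z)$ for every zero-cycle $z$ on $X_F$.
\end{enumerate}
By Proposition \ref{three}(iii), each $Y_{ji}$ has a rational point at which $\alpha_{ji}$ vanishes. So by (a), $X$ has a rational point $x_0$ above $0\in A$. The $\overline{Y_{ji}}$ are simply connected, and the geometric fibres of $X\to B$ are products of projective spaces. Hence the projection $X\to A$ is the Albanese morphism.

\emph{The local images.}
Let $z\in\CH_0(X_v)^0$ and $a=\alb(z)$. If $v\notin\Sigma_{j1}\cup\Sigma_{j2}$, then (b), Proposition \ref{three}(ii) and \eqref{eval} give $\langle a,\beta_{j,v}\rangle=0$. Hence $a\in H_v(\tau_j)$ for all $j$.

Conversely, let $a\in\bigcap_jH_v(\tau_j)$. If $v\in\Sigma_{ji}$, the map $\Br_{\Sigma_{ji}}(K)[n_j]\to\Br(K_v)[n_j]$ is surjective, because $\Sigma_{ji}$ contains a second finite place. In this case Proposition \ref{three}(iii) gives $y_{ji}\in Y_{ji}(K)$ with $\inv_v\,\alpha_{ji}(y_{ji})=\langle a,\beta_{j,v}\rangle$. If $v\notin\Sigma_{ji}$, take any $y_{ji}\in Y_{ji}(K)$; then $\inv_v\,\alpha_{ji}(y_{ji})=0$. Now all the $\gamma_j$ vanish at the point $(a,(y_{ji}))\in B(K_v)$. By (a) this point lifts to some $x\in X(K_v)$, and $a=\alb(x-x_0)$.

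\emph{The global image.}
Let $z\in\CH_0(X)^0$ and $a=\alb(z)$. We have just seen that $a\in H_v(\tau_j)$ for all $v$ and $j$. The class $\alpha_{ji}(z)$ lies in $\Br_{\Sigma_{ji}}(K)$, and the sets $\Sigma_{j1}$ and $\Sigma_{j2}$ are disjoint. So (b) and the reciprocity law give
\[
\sum_{v\in\Sigma_{j1}}\langle a,\beta_{j,v}\rangle
=\sum_{v\in\Sigma_{j1}}\inv_v\,\alpha_{j1}(z)
=\sum_{v}\inv_v\,\alpha_{j1}(z)=0 .
\]
Hence $a\in H(\tau_j)$.

Conversely, let $a\in\bigcap_jH(\tau_j)$. The invariants of $b_j(a)\in\Br(K)[n_j]$ vanish outside $\Sigma_{j1}\cup\Sigma_{j2}$. Their sum over $\Sigma_{j1}$ is zero by assumption, so their sum over $\Sigma_{j2}$ is zero by reciprocity. Therefore $b_j(a)$ is the sum of an element of $\Br_{\Sigma_{j1}}(K)[n_j]$ and an element of $\Br_{\Sigma_{j2}}(K)[n_j]$. By Proposition \ref{three}(iii), there are points $y_{ji}\in Y_{ji}(K)$ with
\[
b_j(a)=\alpha_{j1}(y_{j1})+\alpha_{j2}(y_{j2}).
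\]
So $(a,(y_{ji}))$ lifts to some $x\in X(K)$, and $a=\alb(x-x_0)$.

\emph{The Picard group.}
Since $H^1(Y_{ji},\mathcal O)=0$, we have $\Pic(\overline B)=\Pic(\overline A)\oplus\Z^{2s}$. The Galois group fixes the ample generator of each $\Pic(\overline{Y_{ji}})$, so it acts trivially on $\Z^{2s}$. For $F=K$ and $F=\overline K$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
0\to\Pic(B_F)\to\Pic(X_F)\to\Z^s\to\Br(B_F)\to\Br(X_F),
\end{equation}
in which the $j$-th basis vector of $\Z^s$ is sent to $\pm\gamma_j$. The restriction of $\sum_ju_j\gamma_j$ to a geometric slice $\overline{Y_{j1}}$ of $B$ is $-u_j\alpha_{j1}$. By Proposition \ref{three}(i), and because $n_j\gamma_j=0$, the kernel of $\Z^s\to\Br(B_F)$ is $\bigoplus_jn_j\Z$ for both choices of $F$. Thus $\Pic(\overline X)/\Pic(\overline B)$ is free, with a basis given by line bundles on $X$. This proves \eqref{pic} with $r=3s$.
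\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec_end}

We produce two kinds of triples.

\emph{A local condition.}
Let $w$ be a place and $\psi\in H^1(K_w,A^\vee)$. By Lemma \ref{chars}(i), there is $\beta\in H^1(K,A^\vee)$ with $\beta_w=\psi$ and with $\beta_v=0$ at all archimedean $v\ne w$. Choose a triple $\tau=(\beta,\Sigma_1,\Sigma_2)$ such that $w\notin\Sigma_1\cup\Sigma_2$ and $\Sigma_1$ contains every $v\ne w$ with $\beta_v\ne0$. For $a\in A(K)$, reciprocity gives $\sum_{v\in\Sigma_1}\langle a,\beta_v\rangle=-\langle a,\psi\rangle$. Hence
\[
H_w(\tau)=\ker\psi,\qquad H_v(\tau)=A(K_v)\ \ (v\ne w),\qquad H(\tau)=A(K)\cap\ker\psi .
\]

\emph{A global condition.}
Let $\varphi:A(K)\to\Q/\Z$ be a homomorphism. By Lemma \ref{chars}(ii), we can write $\varphi=\sum_{v\in\Sigma_1}\langle\,\cdot\,,\psi_v\rangle$, where $\Sigma_1$ is a finite set of finite places. We may assume that it has at least two elements. By Lemma \ref{chars}(i), there is $\beta\in H^1(K,A^\vee)$ with $\beta_v=\psi_v$ for $v\in\Sigma_1$ and with $\beta_v=0$ at the archimedean places. Choose a triple $\tau=(\beta,\Sigma_1,\Sigma_2)$ such that $\Sigma_2$ contains every $v\notin\Sigma_1$ with $\beta_v\ne0$. Then
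\[
H_v(\tau)=A(K_v)\ \text{ for all }v,\qquad H(\tau)=\ker\varphi .
\]

Now let $(H,(H_v)_v)$ be a datum. Take a triple of the first kind for each place $w$ and each non-zero character of the finite group $A(K_w)/H_w$. Take a triple of the second kind for each character of $A(K)/H$. This gives finitely many triples $\tau_j$, and
\[
\bigcap_jH_v(\tau_j)=H_v,\qquad \bigcap_jH(\tau_j)=H\cap\bigcap_wH_w=H .
\]
Let $X$ be the variety given by Proposition \ref{realize}. Replacing it by its product with a projective space changes neither the images nor the validity of \eqref{pic}, so we may assume $\dim X>d$. Proposition \ref{cut} now gives the required variety of dimension $d$. \qed

\begin{remark}
The mere failure of injectivity of \eqref{lg} can be seen on an explicit example, in which the obstruction is algebraic. Let $E/\Q$ be the curve $y^2=x^3-x$. Let $X$ be a smooth projective model of the variety over $E$ defined by
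\[
(u_1^2-5v_1^2)(u_2^2-29v_2^2)(u_3^2-145v_3^2)=x+1 .
\]
Let $T$ be the torus on which the left side equals $1$. Extracting a square root of $x+1$ defines a $2$-isogeny onto $E$. Push it out along the map $\mu_2\to T$ sending $-1$ to $(-1,1,1)$. This gives an extension $\mathcal G$ of $E$ by $T$ that is birational to $X$. Zero-cycles can be moved into a dense open set and then summed in $\mathcal G$. So $I(X_F)$ is the image of $\mathcal G(F)$, which is the kernel of
\[
x+1:\ E(F)\to H^1(F,T)=F^*/\{\text{products of the three norms}\}.
\]

At each place of $\Q$, one of $5$, $29$, $145$ is a square. Hence $I(X_v)=E(\Q_v)$ for all $v$.

For $c\in\Q^*$, let $h(c)$ be the product of the Hilbert symbols $(c,29)_v$ over the places $v$ where $5$ is a square. It is trivial on norms from $\Q(\sqrt{29})$ and from $\Q(\sqrt{145})$. At each of the remaining places, $(c,29)_v$ equals $1$ or $(c,5)_v$. So by the product formula, $h$ is also trivial on norms from $\Q(\sqrt5)$. But $h(2)=(2,29)_{29}=-1$. Hence the point $(1,0)$ does not lie in $I(X)$.
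\end{remark}

\begin{remark}
Kai also asks \cite[Remark 3.11]{kai} whether a Brauer class on a $p$-adic variety that vanishes geometrically and at all closed points is split by an unramified extension. The construction above shows that it need not be.

Take the variety $X$ of Proposition \ref{realize} for a single triple of the first kind, with $w$ a finite place of good reduction and $\psi\neq0$. The pull-back of $b_\beta$ to $X_w$ vanishes geometrically, and it vanishes at all closed points by (b). Suppose that it vanishes over a finite extension $L/K_w$. The sequence \eqref{leray} is valid over $L$, and it shows that $b_\beta$ is a multiple of $\gamma_1$ in $\Br(B_L)$. Restriction to $\overline{Y_{11}}$ shows that this multiple is zero. So $\psi$ vanishes over $L$, by Tate duality. By Lang's theorem, $L/K_w$ is then ramified.
\end{remark}

\section{A conditional duality result}

Let $X$ be a smooth projective variety over $K$ with a rational point $x_0$, and put $A=\Alb_X$. Set
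\[
\CH_{0,\mathbf A}(X)=\prod_{v\nmid\infty}\CH_0(X_v)\times\prod_{v\mid\infty}\CH_0(X_v)/N_{\overline{K_v}/K_v}\CH_0(\overline{X_v}).
\]
The conjecture $(E)$, in the form given in \cite[\S1.1]{wit}, asserts that the complex
\[
\varprojlim_n\CH_0(X)/n\to\varprojlim_n\CH_{0,\mathbf A}(X)/n\to\Hom(\Br(X),\Q/\Z)
\]
is exact.

Let $\mathcal B(X)$ be the group of pairs $(\alpha,(\psi_v))\in\Br(X)\times\bigoplus_vH^1(K_v,A^\vee)$ such that
\[
\inv_v\,\alpha(z)=\langle\alb(z),\psi_v\rangle\qquad\text{for all $v$ and all }z\in\CH_0(X_v)^0 .
\]
Such a pair defines the character $a\mapsto\sum_v\langle a,\psi_v\rangle$ of $A(K)$. By reciprocity this character vanishes on $I(X)$. So we have a homomorphism
\begin{equation}\label{pairing}
\mathcal B(X)\to\Hom\bigl(A(K)/I(X),\Q/\Z\bigr).
\end{equation}

\begin{theorem}\label{dual}
If $X$ satisfies $(E)$, the map \eqref{pairing} is surjective.
\end{theorem}

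\begin{proof}
Let $\Gamma_v$ be the image of $\CH_0(X_v)^0$ in the profinite group $\Hom(\Br(X_v),\Q/\Z)$. We first show that $\Gamma_v$ is compact. For archimedean $v$ it is finite, so let $v$ be finite.

The groups $\Br(X_v)[n]$ are finite. Hence each Sylow subgroup of the closure of $\Gamma_v$ is a finitely generated $\Z_\ell$-module. For almost all $\ell$ it is zero, because $\CH_0(X_v)^0$ is $\ell$-divisible for almost all $\ell$ \cite{ss,ct11}. So the closure of $\Gamma_v$ is topologically generated by finitely many cycles. They lie on a smooth geometrically connected curve $C\subset X_v$ through $x_0$. The image of the compact group $J_C(K_v)$ is closed, lies in $\Gamma_v$, and contains these generators. So it equals $\Gamma_v$, which is therefore compact.

Put $\Gamma=\prod_v\Gamma_v$, and let $\Gamma^\vee$ be its Pontryagin dual. A class in $\Br(X)$ pairs trivially with almost all the $\Gamma_v$, so it defines an element of $\Gamma^\vee$. By \S\ref{tate}, so does a class in $H^1(K_v,A^\vee)$. Thus $\mathcal B(X)$ is the kernel of the difference map
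\[
\Br(X)\times\bigoplus_vH^1(K_v,A^\vee)\to\Gamma^\vee,\qquad(\alpha,\psi)\mapsto\psi-\alpha .
\]

Let $a\in A(K)$ be killed by all the characters coming from $\mathcal B(X)$. We must show that $a\in I(X)$. The homomorphism $(\alpha,\psi)\mapsto\sum_v\langle a,\psi_v\rangle$ vanishes on $\mathcal B(X)$, so it is induced by a character of $\Gamma^\vee$, that is, by an element of $\Gamma$. We obtain cycles $z_v\in\CH_0(X_v)^0$ such that the family $(z_v)$ is orthogonal to $\Br(X)$. By Tate duality, $\alb(z_v)=a$ for every finite $v$.

Apply Lemma \ref{chars}(ii) to the finitely many characters of $A(K)/I(X)$. This gives $n\ge1$ such that every point of $A(K)$ lying in $nA(K_v)$ for all finite $v$ belongs to $I(X)$. By $(E)$, there is $z\in\CH_0(X)$ with $z-z_v\in n\CH_0(X_v)$ for all finite $v$. The homomorphism $u\mapsto\alb(u-\deg(u)x_0)$ carries this relation to
\[
\alb(z-\deg(z)x_0)-a\in nA(K_v)\qquad\text{for all finite }v.
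\]
Hence this difference lies in $I(X)$, and so does $a$.
\end{proof}

\end{document}
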